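\documentclass[fleqn,nofootinbib]{revtex4}
\usepackage{amssymb,amsmath,bm}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\sT}{{\scriptscriptstyle T}}
\newcommand{\hp}{h_1^{\perp g}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{Linearly polarized gluons from helicity-two $\chi_{c2}$ and $\chi_{b2}$ production}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ratio of the $\chi_{Q0}$ and $\chi_{Q2}$ transverse momentum spectra has been proposed as a probe of linearly polarized gluons in unpolarized hadrons. It was later found that the color-octet channel $gg\to Q\bar Q[^3S_1^{(8)}]$ spoils transverse momentum dependent (TMD) factorization for $P$-wave quarkonia beyond one loop. Here we show that $\chi_{Q2}$ states with spin projection $\pm2$ on the beam axis decouple from this channel to all orders in $\alpha_s$, at leading power in $q_\sT/M$ and leading order in the heavy quark velocity. Their production by gluon fusion therefore factorizes under the same assumptions as that of the $\eta_Q$. The interference of the two states measures the linear polarization without any suppression, through an asymmetry in which the hard factor and the long-distance matrix element cancel. If the octet channel initiated by light quarks factorizes, it is removed by subtracting the rate of longitudinal $\chi_{Q1}$, up to a chiral-odd term. An integral transform turns the asymmetry into the modulation that the $\chi_{Q0}/\chi_{Q2}$ ratio was meant to provide, and gives a parameter-free relation to the shape of the $\eta_Q$ spectrum. All required quantities are expressed as angular moments of the $\ell^+\ell^-\gamma$ final state, for arbitrary multipole amplitudes.
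\end{abstract}

\maketitle

\section{Introduction}

Gluons with nonzero transverse momentum can be linearly polarized even if their parent hadron is unpolarized \cite{Mulders:2000sh}. Boer and Pisano \cite{Boer:2012bt} pointed out that the corresponding transverse momentum dependent distribution (TMD), $\hp$, can be studied with $C$-even quarkonia. At order $\alpha_s^2$, and for transverse momentum $q_\sT$ much below the quarkonium mass $M$, they found that the spectra of $\eta_Q$, $\chi_{Q0}$ and $\chi_{Q2}$ ($Q=c,b$) carry factors $1-R$, $1+R$ and $1$, respectively, where $R(q_\sT)$ is bilinear in $\hp$. They proposed to obtain $R$ from the ratio of $\chi_{Q0}$ to $\chi_{Q2}$. The calculation was extended to polarized protons in Ref.\ \cite{Kato:2024}, where the $\chi_{Q2}$, summed over its spin states, is again insensitive to linear gluon polarization. Meanwhile, first fits of the unpolarized gluon TMD $f_1^g$ to Higgs and $J/\psi$-pair data have appeared \cite{Anedda:2026,Boer:2026}.

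For the $\eta_Q$ this picture survives radiative corrections \cite{Ma:2012hh,Ma:2015vpt,Echevarria:2019ynx}. For the $\chi_{QJ}$ it does not. In nonrelativistic QCD (NRQCD) \cite{Bodwin:1994jh} these states are fed by a color-singlet $^3P_J$ pair and a color-octet $^3S_1$ pair at the same order in the velocity $v$. Ma, Wang and Zhao \cite{Ma:2014oha} found that the amplitude for $gg\to Q\bar Q[^3S_1^{(8)}]$, which vanishes at tree level, is nonzero at one loop. The octet pair can become a singlet $P$ wave by emitting soft gluons, and their recoil changes the $q_\sT$ spectrum at leading power. The effect cannot be absorbed into universal TMDs, and these authors concluded that among single quarkonia only the $^1S_0$ states can be used to extract gluon TMDs. They also noticed that the one-gluon interference term vanishes for the $\chi_{Q2}$ by angular momentum conservation, and remarked that this need not persist with more gluons. Soft transitions of this kind can be described by quarkonium shape functions \cite{Fleming:2019pzj}, which are additional nonperturbative unknowns.

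In this paper we show that the obstruction is avoided if the spin of the $\chi_{Q2}$ is resolved. Two gluons can produce a $^3S_1$ pair only with spin projection zero on the beam axis. A $\chi_{Q2}$ with projection $m=\pm2$ contains no such component, and soft gluons do not flip heavy quark spins. The $m=\pm2$ block of the density matrix is therefore protected for any number of emissions. Its diagonal elements measure $f_1^g$ and its off-diagonal element measures $\hp$, with the same hard factor. We then show how to subtract the octet contribution from light quark annihilation, how to recover $R$, and how to measure the required matrix elements in the radiative decay.

Several ingredients are known from other contexts. Heavy quark spin symmetry was applied to the polarization of $\chi_c$ mesons from octet pairs in Ref.\ \cite{Cho:1994gb}. A $\cos4\phi$ modulation due to $\hp$ occurs in photon and $J/\psi$ pair production \cite{Qiu:2011ai,Lansberg:2017dzg} and, closest to the present case, in the diphoton decay of an elementary spin-2 boson \cite{Boer:2013fca}. The integral transform that we use is familiar from weak gravitational lensing \cite{Crittenden:2000au,Schneider:2001af}. To our knowledge, the all-order decoupling, the $\chi_{Q1}$ subtraction and the resulting determination of $R$ are new.

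\section{Outline of the calculation}

We study the direct production process
\begin{equation}
h(P_A)+h(P_B)\to\chi_{QJ}(q,m)+X\,,\qquad q_\sT\ll M\simeq 2M_Q\,,
\end{equation}
in the Collins-Soper frame \cite{Collins:1977iv}. Up to power corrections its $z$ axis is the common direction of the colliding partons, and we take $\hat{\bm x}$ along $\bm q_\sT$. The production density matrix $W^{(J)}_{mm'}$ is the amplitude for spin projection $m$ times the conjugate amplitude for $m'$, summed over $X$ and normalized such that its trace is $\d\sigma(\chi_{QJ})/\d y\,\d^2\bm q_\sT$. The parton momentum fractions are $x_{a,b}=Me^{\pm y}/\sqrt s$.

We work at leading power in $q_\sT/M$ and leading order in $v$, with Coulomb exchange inside the pair counted as $\alpha_s\sim v$. No expansion is made in the coupling of hard, collinear or soft gluons. Our derivation takes the following elements of the standard framework \cite{Bodwin:1994jh,Echevarria:2019ynx,Fleming:2019pzj} as input.
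\begin{itemize}
\item[(i)] The hard scattering is described by operators that contain a nonrelativistic $Q\bar Q$ pair and one collinear parton field from each hadron. This is a transverse gluon or a massless quark field, dressed with Wilson lines.
\item[(ii)] The velocity scaling rules of NRQCD apply. At leading order, the low-energy Lagrangian does not depend on the heavy quark spins, only $^3P_J^{(1)}$ and $^3S_1^{(8)}$ pairs contribute to $\chi_{QJ}$ production, and the $^3P_J^{(1)}$ pair decouples from the light partons.
\item[(iii)] The hadronic matrix element of a color-singlet two-gluon operator factorizes into gluon TMDs with past-pointing gauge links, as in Higgs production \cite{Collins:2011zzd,Echevarria:2015uaa}.
\item[(iv)] The $q\bar q$ octet channel factorizes into quark TMDs and a soft function, as in the usual treatment of top quark pairs at small $q_\sT$ \cite{Zhu:2012ts}.
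\end{itemize}
Items (i)--(iii) are the counterparts of the assumptions behind the $\eta_Q$ formula. Item (iv) is less secure, because the cancellation of spectator interactions has not been proven for colored final states. It will be used only for the light quark term.

Let $\bm e_\pm=\mp(\hat{\bm x}\pm i\hat{\bm y})/\sqrt2$ and $\bm e_0=\hat{\bm z}$. By (ii), the meson states are built from an orbital $P$-wave state $|P^i\rangle$, which includes all light degrees of freedom, and a spin-triplet state $|k\rangle$ of the heavy quarks:
\begin{equation}
|\chi_{QJ},m\rangle=\varepsilon_{Jm}^{ik}\,|P^i\rangle\otimes|k\rangle\,,\qquad
\varepsilon_{Jm}^{ik}=\sum_{L_z,S_z}\langle1L_z;1S_z|Jm\rangle\,e^i_{L_z}e^k_{S_z}\,.
\label{eq:states}
\end{equation}
Here $i,k$ are Cartesian indices. The three tensors of main interest are
\begin{equation}
\varepsilon^{ik}_{2,\pm2}=e_\pm^ie_\pm^k\,,\qquad
\varepsilon^{ik}_{10}=\frac{i}{\sqrt2}\left(\hat x^i\hat y^k-\hat y^i\hat x^k\right).
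\label{eq:three}
\end{equation}
In terms of the Pauli fields $\psi$ and $\chi$ of NRQCD, the singlet and octet pairs are created by
\begin{equation}
\mathcal P^{ik}=\psi^\dagger\big(-\tfrac i2\overleftrightarrow D^i\big)\sigma^k\chi\,,\qquad
\mathcal S^{kC}=\psi^\dagger\sigma^kT^C\chi\,,
\end{equation}
which transform as a polar tensor and a polar vector.

We first list all hard operators allowed by (i). They must be invariant under rotations about the $z$ axis and under reflections in planes that contain it. The product $G_a^{iA}G_b^{jB}$ of the two transverse gluon fields has three parts: a trace ($m=0$, even under reflection), an antisymmetric part ($m=0$, odd), and a symmetric traceless part ($m=\pm2$). The vector $\mathcal S^{k}$ has one even $m=0$ component and two with $m=\pm1$. Hence only $\mathcal S^z$ can appear, and it couples to the trace. The tensor $\mathcal P^{kl}$ has components that match all three parts. However, the coupling of the two antisymmetric parts changes sign when the gluons are exchanged and $z\to-z$, so Bose symmetry forbids it for a color singlet. The same symmetry requires the color factor $f^{ABC}$ for $\mathcal S^z$. To all orders, the gluon operator is therefore
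\begin{equation}
O_g=G_a^{iA}G_b^{jB}\Big\{\delta^{AB}\Big[C_2\sum_{m=\pm2}\varepsilon^{*ij}_{2m}\varepsilon^{kl}_{2m}
+\delta_\sT^{ij}\big(C_T\,\delta_\sT^{kl}+C_L\,\hat z^k\hat z^l\big)\Big]\mathcal P^{kl}
+if^{ABC}\,C_8\,\delta_\sT^{ij}\,\mathcal S^{zC}\Big\}\,,
\label{eq:Og}
\end{equation}
where $\delta_\sT^{ij}=\delta^{ij}-\hat z^i\hat z^j$. Wilson lines act only on color indices and are left implicit. The last term has the structure of the one-loop amplitude found in Ref.\ \cite{Ma:2014oha}.

For massless quarks, chirality conservation leaves only the transverse currents $j^k=\bar q\gamma_\sT^kq$ and $j^{kC}=\bar q\gamma_\sT^kT^Cq$, which carry $m=\pm1$. For each flavor, and each of the two ways to assign $q$ and $\bar q$ to the hadrons, the operator is
\begin{equation}
O_q=C_q\,j^{kC}\mathcal S^{kC}+j^k\big(C_q'\,\mathcal P^{kz}+C_q''\,\mathcal P^{zk}\big)\,.
\label{eq:Oq}
\end{equation}
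The operators $O_g$ and $O_q$ do not interfere, since they change the quark number in each collinear direction by different amounts.

Next we take matrix elements. The operator $\mathcal S^{zC}$ creates the heavy quarks in the spin state $|z\rangle$, and by (ii) the subsequent evolution acts as the identity on this state. Equation (\ref{eq:states}) then implies that the octet term in Eq.\ (\ref{eq:Og}) gives
\begin{equation}
\langle\chi_{QJ},m;X|\,O_g\,|P_AP_B\rangle\big|_{\rm octet}=C_8\,\varepsilon^{*iz}_{Jm}\,\mathcal M^i_X\,,
\label{eq:octamp}
\end{equation}
where $\mathcal M_X^i$ is the amplitude to produce $|P^i\rangle$ together with $X$. Nothing needs to be known about $\mathcal M^i_X$. It may contain any number of real and virtual gluons, perturbative or not, including exchanges with the hadron remnants. At tree level the spin structure of Eq.\ (\ref{eq:octamp}) can be seen explicitly, for any number of soft gluons, in Eqs.\ (3.10) and (3.21) of Ref.\ \cite{Fleming:2019pzj}. The Clebsch-Gordan coefficients give
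\begin{equation}
\varepsilon^{iz}_{00}=-\frac{\hat z^i}{\sqrt3}\,,\quad
\varepsilon^{iz}_{20}=\sqrt{\frac23}\,\hat z^i\,,\quad
\varepsilon^{iz}_{2,\pm1}=\pm\varepsilon^{iz}_{1,\pm1}=\frac{e^i_\pm}{\sqrt2}\,,\qquad
\varepsilon^{iz}_{2,\pm2}=\varepsilon^{iz}_{10}=0\,.
\label{eq:rule}
\end{equation}
Thus the gluon octet channel can feed six of the nine states, including the $\chi_{Q0}$, but {\it its amplitude vanishes for the three states in Eq.\ (\ref{eq:three}), for every final state $X$}. In density matrix elements between these three states, both its square and its interference with the singlet amplitude are absent.

For the singlet operators, (ii) allows one to replace $\mathcal P^{kl}$ by a constant times $R_1'(0)\,\varepsilon^{*kl}_{Jm}$, where $R_1$ is the radial wave function. The tensors in Eq.\ (\ref{eq:three}) are transverse and traceless, so $C_T$, $C_L$, $C_q'$ and $C_q''$ all drop out. Only two coefficients remain: $C_2$, which feeds $(J,m)=(2,\pm2)$, and $C_q$, which feeds all three states.

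The $C_2$ amplitude for $m=2\lambda$, with $\lambda=\pm1$, is proportional to the matrix element of the color-singlet operator $(\bm e_\lambda^*\cdot\bm G_a^A)(\bm e_\lambda^*\cdot\bm G_b^A)$. By (iii),
\begin{equation}
W^{(2)}_{2\lambda,2\lambda'}\big|_{gg}=\frac H2\;
\C\big[(\bm e_\lambda^*\cdot\Gamma_a\cdot\bm e_{\lambda'})\,(\bm e_\lambda^*\cdot\Gamma_b\cdot\bm e_{\lambda'})\big]\,,\qquad
W^{(1)}_{00}\big|_{gg}=0\,,
\label{eq:Wgg}
\end{equation}
with one factor $H\propto|C_2R_1'(0)|^2$ for all four elements. The symbol $\C$ denotes integration with the measure $\d^2\bm p_{a\sT}\,\d^2\bm p_{b\sT}\,\delta^2(\bm p_{a\sT}+\bm p_{b\sT}-\bm q_\sT)$. The gluon correlators $\Gamma_{a,b}$ include the usual soft factor, and their scale arguments are suppressed. For an unpolarized hadron of mass $M_h$ one has \cite{Mulders:2000sh}
\begin{equation}
\Gamma^{ij}(x,\bm p_\sT)=\delta_\sT^{ij}f_1^g+\frac{2p_\sT^ip_\sT^j-\delta_\sT^{ij}\bm p_\sT^2}{2M_h^2}\,\hp\,,
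\end{equation}
so that, with $\phi$ the azimuth of $\bm p_\sT$,
\begin{equation}
\bm e_\pm^*\cdot\Gamma\cdot\bm e_\pm=f_1^g\,,\qquad
\bm e_+^*\cdot\Gamma\cdot\bm e_-=-e^{-2i\phi}\,\frac{\bm p_\sT^2}{2M_h^2}\,\hp\,.
\label{eq:hel}
\end{equation}

The $C_q$ term is simplest in terms of the impact parameter $\bm b$ conjugate to $\bm q_\sT$. The light quark current fixes the spin state $|k\rangle$, and the soft radiation fixes the orbital state $|P^i\rangle$. By (iv) and Eq.\ (\ref{eq:states}),
\begin{equation}
\widetilde W^{(J)}_{mm'}(\bm b)\big|_{q\bar q}=\varepsilon^{*ik}_{Jm}\,\varepsilon^{jl}_{Jm'}\,S^{ij}(\bm b)\,L^{kl}(\bm b)\,,\qquad
S^{ij}(\bm b)\propto\sum_{X}{\rm Tr}\,\langle0|O_s^\dagger(\bm b)|P^jX\rangle\langle P^iX|O_s(0)|0\rangle\,.
\label{eq:Wqq}
\end{equation}
Here $O_s=(Y_b^\dagger T^CY_a)(\psi^\dagger T^C\chi)$, where $Y_{a,b}$ are soft Wilson lines along the beams and the heavy fields are stripped of their spin. The tensor $L^{kl}$ is the transverse hadronic tensor of the Drell-Yan process for the given flavor, multiplied by $|C_q|^2$. A sum over flavors and assignments is implied in all products of $S$ and $L$. The shape function $S^{ij}$ is unknown, but it does not depend on $J$.

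For the moment choose the $x$ axis along $\bm b$. The reflection $y\to-y$ leaves $\bm b$, the Wilson lines and the unpolarized hadrons unchanged, so the $xy$ and $yx$ components of $S$ and $L$ vanish. Write $S^{xx,yy}=S_0\pm S_2$ and $L^{xx,yy}=L_0\pm L_2$. Then $\bm e_\pm^*\cdot S\cdot\bm e_\pm=S_0$ and $\bm e_+^*\cdot S\cdot\bm e_-=-S_2$, and likewise for $L$. Inserting Eq.\ (\ref{eq:three}) into Eq.\ (\ref{eq:Wqq}), one finds
\begin{eqnarray}
\widetilde W^{(2)}_{22}\big|_{q\bar q}&=&\widetilde W^{(2)}_{-2,-2}\big|_{q\bar q}=S_0L_0\,,\qquad
\widetilde W^{(2)}_{2,-2}\big|_{q\bar q}=S_2L_2\,,\nonumber\\
\widetilde W^{(1)}_{00}\big|_{q\bar q}&=&\tfrac12\left(S^{xx}L^{yy}+S^{yy}L^{xx}\right)=S_0L_0-S_2L_2\,.
\label{eq:qq}
\end{eqnarray}
The function $L_0$ is a product of unpolarized quark TMDs. The function $L_2$ describes the interference between the $m=+1$ and $m=-1$ components of the current, and is a product of two chiral-odd Boer-Mulders functions \cite{Boer:1999mm}.

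Rotating back to the axes defined by $\bm q_\sT$ multiplies $\widetilde W_{mm'}$ by $e^{-i(m-m')\phi_b}$. For $n=m-m'=0$ or $4$ the Fourier transform to $\bm q_\sT$ thus becomes
\begin{equation}
\B_n[F](q_\sT)=\frac1{2\pi}\int_0^\infty\d b\;b\,J_n(bq_\sT)\,F(b)\,.
\end{equation}

As a check of Eq.\ (\ref{eq:Wqq}), consider the dipole emission of one soft gluon in the direction $\hat{\bm k}$, with $c=\hat k^z$. In this case $S^{ij}\propto\delta^{ij}-\hat k^i\hat k^j$ and $L^{kl}\propto\delta_\sT^{kl}$. Summing over $m$ gives rates for $J=0,1,2$ in the ratio $\frac13(1+c^2):\frac12(3-c^2):\frac16(13+c^2)$. This agrees with the threshold limit of the known $q\bar q\to\chi_{QJ}\,g$ cross sections \cite{Baier:1983va}.

\section{Polarized cross sections at small transverse momentum}

We define the observables
\begin{equation}
U=W^{(2)}_{22}+W^{(2)}_{-2,-2}\,,\qquad V=2\,{\rm Re}\,W^{(2)}_{2,-2}\,,\qquad Z=2\,W^{(1)}_{00}\,,
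\end{equation}
where the $\chi_{Q1}$ and $\chi_{Q2}$ belong to the same multiplet. We also define the weights
\begin{equation}
w_0=\frac{\bm p_{a\sT}^2\bm p_{b\sT}^2}{4M_h^4}\cos(2\phi_a-2\phi_b)\,,\qquad
w_4=\frac{\bm p_{a\sT}^2\bm p_{b\sT}^2}{4M_h^4}\cos(2\phi_a+2\phi_b)\,,
\end{equation}
where from now on $\phi_{a,b}$ are the azimuths of the two gluons relative to $\bm q_\sT$. Adding Eqs.\ (\ref{eq:Wgg}) and (\ref{eq:qq}) and using Eq.\ (\ref{eq:hel}), we obtain our main result:
\begin{eqnarray}
U-Z&=&H\,\C[f_1^gf_1^g]+2\,\B_0[S_2L_2]\,,\label{eq:main1}\\
V&=&H\,\C[w_4\,\hp\hp]+2\,\B_4[S_2L_2]\,.\label{eq:main2}
\end{eqnarray}
These equations hold to all orders in $\alpha_s$, with corrections suppressed by powers of $q_\sT/M$ and $v$. The gluon octet channel is absent because of Eq.\ (\ref{eq:rule}), and the term $S_0L_0$ has cancelled between $U$ and $Z$.

The remainder $S_2L_2$ requires both an anisotropic soft transition and two chiral-odd quark distributions. An unpolarized hadron has no chiral-odd collinear distribution of twist two. The remainder therefore vanishes at leading twist for $q_\sT\gg\Lambda_{\rm QCD}$, at every order of perturbation theory.

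The whole quark term is small when gluons dominate the parton luminosity. At lowest order and integrated over $\bm q_\sT$, one has $S^{ij}\propto\delta^{ij}$, and Eq.\ (\ref{eq:Wqq}) shows that $U|_{q\bar q}$ is three times the $q\bar q$ contribution to $\chi_{Q0}$ production. The Born cross sections \cite{Petrelli:1997ge} then give
\begin{equation}
\frac{\int\d^2\bm q_\sT\,U|_{q\bar q}}{\int\d^2\bm q_\sT\,U|_{gg}}
=2\,\frac{M_Q^2\langle\mathcal O_8^{\chi_{Q0}}(^3S_1)\rangle}{\langle\mathcal O_1^{\chi_{Q0}}(^3P_0)\rangle}\;
\frac{\sum_q\big[f_1^q(x_a)f_1^{\bar q}(x_b)+f_1^{\bar q}(x_a)f_1^q(x_b)\big]}{f_1^g(x_a)f_1^g(x_b)}\,.
\label{eq:size}
\end{equation}
The first fraction on the right is estimated to be $1/(2N_c)$ \cite{Bodwin:2005hm}. Where Eq.\ (\ref{eq:size}) is negligible, neither the subtraction nor assumption (iv) is needed.

Up to the chiral-odd remainder, the ratio of Eqs.\ (\ref{eq:main2}) and (\ref{eq:main1}) is
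\begin{equation}
\frac{V}{U-Z}=R_4(q_\sT)\equiv\frac{\C[w_4\,\hp\hp]}{\C[f_1^gf_1^g]}\,.
\label{eq:R4}
\end{equation}
The coefficient of $R_4$ is exactly one. The four-unit helicity flip mentioned in Refs.\ \cite{Boer:2012bt,Kato:2024} thus carries no dynamical suppression. It resides in an off-diagonal element of the density matrix and is lost when the trace is taken.

The factor $H$ is needed only for absolute rates. The Born amplitude for $(J,m)=(2,0)$ vanishes, so through one loop $H$ can be read off from the spin-summed Born term \cite{Boer:2012bt} and virtual correction \cite{Petrelli:1997ge}. Minimal subtraction of the infrared poles in the latter, as given in Eq.\ (11) of Ref.\ \cite{Ma:2014oha}, yields
\begin{equation}
H=\frac{16\pi^2\alpha_s^2(\mu)\,|R_1'(0)|^2}{M^5s}\left\{1+\frac{\alpha_s}{\pi}\left[-\frac{N_c}2\ln^2\frac{\mu^2}{M^2}-4C_F+N_c\left(\frac13+\frac53\ln2+\frac{\pi^2}{12}\right)\right]+\mathcal O(\alpha_s^2)\right\}.
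\end{equation}
The same virtual corrections multiply the $\chi_{Q0}/\chi_{Q2}$ ratio by about $1+3.0\,\alpha_s$. That ratio therefore receives a large correction even before its factorization fails, whereas Eq.\ (\ref{eq:R4}) receives none.

We now show that $V$ also determines the modulation $R=\C[w_0\,\hp\hp]/\C[f_1^gf_1^g]$ of Ref.\ \cite{Boer:2012bt}. The Fourier transform of $e^{\pm2i\phi}\,\bm p_\sT^2\hp/2M_h^2$ has the same angular dependence in $\bm b$, with the radial function
\begin{equation}
\tilde h(x,b)=-2\pi\int_0^\infty\d p_\sT\;p_\sT\,J_2(bp_\sT)\,\frac{p_\sT^2}{2M_h^2}\,\hp(x,p_\sT^2)\,.
\end{equation}
The phases of the two gluons cancel for $w_0$ and add for $w_4$. Hence
\begin{equation}
\C[w_n\,\hp\hp]=\B_n\big[\tilde h(x_a,b)\,\tilde h(x_b,b)\big]\,,\qquad n=0,4\,.
\label{eq:hankel}
\end{equation}
The two convolutions are Hankel transforms of a single function, like the two shear correlation functions in lensing \cite{Crittenden:2000au,Schneider:2001af}. They are related by the operator
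\begin{equation}
(\K F)(q_\sT)=F(q_\sT)+\int_{q_\sT}^\infty\frac{\d k}{k}\left(4-12\,\frac{q_\sT^2}{k^2}\right)F(k)\,.
\end{equation}
To see this, use $(t^{-n}J_n)'=-t^{-n}J_{n+1}$ to get $\int_x^\infty\d t\,J_4/t^3=J_3/x^3$ and, after integrating by parts, $\int_x^\infty\d t\,J_4/t=J_3/x+2J_2/x^2$. The recurrence relation $J_{n-1}+J_{n+1}=2nJ_n/x$ then gives
\begin{equation}
\K J_4=J_4-\frac{8J_3}{x}+\frac{8J_2}{x^2}=J_0\,,\qquad x=bq_\sT\,.
\end{equation}
Since $|J_4(t)|/t$ is integrable, the $k$ and $b$ integrals can be interchanged whenever $bF(b)$ is absolutely integrable. Therefore $\K\B_4=\B_0$, and Eq.\ (\ref{eq:main2}) becomes
\begin{equation}
\K V=H\,\C[w_0\,\hp\hp]+2\,\B_0[S_2L_2]\,.
\label{eq:KV}
\end{equation}
To the same accuracy as Eq.\ (\ref{eq:R4}), it follows that
\begin{equation}
R(q_\sT)=\frac{\K V}{U-Z}\,.
\label{eq:R}
\end{equation}
The scalar modulation can thus be obtained without observing a spin-zero state and without a model for the TMDs.

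Moreover, the remainders in Eqs.\ (\ref{eq:main1}) and (\ref{eq:KV}) are equal. Their difference contains no octet contribution of any kind:
\begin{equation}
U-Z-\K V=H\,\C[f_1^gf_1^g]\,\big[1-R(q_\sT)\big]=\frac{H}{H_\eta}\,\frac{\d\sigma(\eta_Q)}{\d y\,\d^2\bm q_\sT}\,.
\label{eq:eta}
\end{equation}
In the last step we used $\d\sigma(\eta_Q)/\d y\,\d^2\bm q_\sT=H_\eta\,\C[f_1^gf_1^g]\,(1-R)$ \cite{Boer:2012bt,Ma:2015vpt} and neglected the $\chi_Q$--$\eta_Q$ mass difference, which is of relative order $v^2$. The ratio $H/H_\eta$ is independent of $q_\sT$, $y$ and $s$. Equation (\ref{eq:eta}) is therefore a test of factorization that needs no information on TMDs or shape functions.

The convergence of $\K V$ can be checked from the perturbative tail. At small $b$ one has $\tilde h=-(\alpha_s/\pi)I(x)+\mathcal O(\alpha_s^2)$ \cite{Sun:2011iw,Catani:2010pd}, with
\begin{equation}
I(x)=\int_x^1\frac{\d z}{z}\,\frac{1-z}{z}\Big[N_c\,f_1^g(x/z)+C_F\sum_{i=q,\bar q}f_1^i(x/z)\Big]\,.
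\end{equation}
For $q_\sT\neq0$ and in the sense of distributions, $\B_0[1]=0$ and $\B_4[1]=2/(\pi q_\sT^2)$. Hence, for $\Lambda_{\rm QCD}\ll q_\sT\ll M$,
\begin{equation}
\C[w_4\,\hp\hp]=\frac{2\alpha_s^2}{\pi^3q_\sT^2}\,I(x_a)I(x_b)+\mathcal O(\alpha_s^3)\,,\qquad
\C[w_0\,\hp\hp]=\mathcal O(\alpha_s^3)\,.
\end{equation}
This is an instance of the general behavior of azimuthal harmonics discussed in Ref.\ \cite{Catani:2017tuc}. In this region $R_4$ is positive and starts one order in $\alpha_s$ earlier than $R$. Since $V$ falls like $1/q_\sT^2$ up to logarithms, cutting off the integral in $\K V$ at $k\sim M$ changes Eq.\ (\ref{eq:R}) only by a power correction.

Finally, Eqs.\ (\ref{eq:octamp})--(\ref{eq:Wgg}) did not use the polarization of the hadrons. The protection therefore extends to the spin asymmetries of Ref.\ \cite{Kato:2024}, provided they are measured for $|m|=2$. There are also additional observables. For a longitudinally polarized hadron, the TMD $h_{1L}^{\perp g}$ multiplies the same tensor as $\hp$, rotated by $45^\circ$. It enters $\bm e_+^*\cdot\Gamma\cdot\bm e_-$ with a relative factor $i$ and generates ${\rm Im}\,W^{(2)}_{2,-2}|_{gg}\propto\C[w_4\,\hp h_{1L}^{\perp g}]$. This single-spin asymmetry has no counterpart in the spin-summed cross sections.

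\section{Decay angular distributions}

It remains to show that $U$, $V$ and $Z$ can be isolated in the decays $\chi_{cJ}\to J/\psi\,\gamma$ and $\chi_{bJ}\to\Upsilon\gamma$, followed by the dilepton decay of the vector meson. This must be done for an arbitrary density matrix, because the other elements are not protected. Let $\bm n=(\theta_\gamma,\phi_\gamma)$ be the direction of the photon in the $\chi_{QJ}$ rest frame. Let $\bm u=(\theta_\ell,\phi_\ell)$ be the direction of one lepton in the rest frame of the vector meson, reached from the $\chi_{QJ}$ frame by a pure boost. Both refer to the Collins-Soper axes of the $\chi_{QJ}$. We write $\langle F\rangle_J$ for $\d\sigma(\chi_{QJ})/\d y\,\d^2\bm q_\sT$ weighted with $F(\bm n,\bm u)$, with the branching fractions divided out.

For a pure electric dipole (E1) transition, the photon couples to the orbital index of $\varepsilon^{ik}_{Jm}$ and the vector meson inherits the spin index. Neglecting the lepton mass, the distribution is
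\begin{equation}
\frac{\d\sigma}{\d y\,\d^2\bm q_\sT\,\d\Omega_\gamma\,\d\Omega_\ell}=\left(\frac3{8\pi}\right)^2\sum_{m,m'}W^{(J)}_{mm'}\,\varepsilon^{ik}_{Jm}\,\varepsilon^{*jl}_{Jm'}\,(\delta^{ij}-n^in^j)(\delta^{kl}-u^ku^l)\,.
\label{eq:E1}
\end{equation}
For unpolarized hadrons the $m,m'=\pm2$ block contributes
\begin{equation}
\frac{9}{256\pi^2}\Big[U\,(1+\cos^2\theta_\gamma)(1+\cos^2\theta_\ell)+V\sin^2\theta_\gamma\sin^2\theta_\ell\,\cos(2\phi_\gamma+2\phi_\ell)\Big]\,.
\label{eq:block}
\end{equation}
The term with $V$ disappears if either azimuth is integrated over. In the E1 limit it is thus invisible in the separate photon and lepton distributions that are commonly used to study $\chi_Q$ polarization \cite{Faccioli:2011be,Shao:2012fs}.

Let $t_{ijkl}$ be a totally symmetric and traceless tensor. Applying
\begin{equation}
\frac3{8\pi}\int\d\Omega\,(\delta^{ab}-n^an^b)\,n^in^j=\frac25\,\delta^{ab}\delta^{ij}-\frac1{10}\left(\delta^{ai}\delta^{bj}+\delta^{aj}\delta^{bi}\right)
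\end{equation}
to both angular integrals in Eq.\ (\ref{eq:E1}) gives
\begin{equation}
\langle t_{ijkl}\,n^in^ju^ku^l\rangle_2=\frac{\kappa_4}{25}\sum_{m,m'}W^{(2)}_{mm'}\,t_{ijkl}\,\varepsilon^{ik}_{2m}\,\varepsilon^{*jl}_{2m'}\,,
\label{eq:rank4}
\end{equation}
with $\kappa_4=1$. Higher multipoles can only change the constant $\kappa_4$. The reason is that the moments are linear in $W^{(2)}$ and covariant under rotations, and rank four occurs exactly once in a spin-2 density matrix.

To find $\kappa_4$, let $A_{1+s}$ be the real decay amplitude for a photon with spin projection $+1$ and a vector meson with projection $s$ along $\bm n$. The mirror amplitudes are fixed by parity. We normalize $A_0^2+A_1^2+A_2^2=1$, with $(A_0,A_1,A_2)=(1,\sqrt3,\sqrt6)/\sqrt{10}$ for E1. With $\bm n$ as quantization axis, the spherical components of the weight are proportional to $\langle20;2\nu|4\nu\rangle Y_{2\nu}(\bm u)$. The lepton integral turns $Y_{2\nu}$ into the quadrupole matrix of the vector meson, and the photon integral projects on the rank-four matrix of the $\chi_{Q2}$. Hence
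\begin{equation}
\kappa_4\propto\sum_{s,s'}A_{1+s}A_{1+s'}\,\langle20;2\nu|4\nu\rangle\,\langle1s;2\nu|1s'\rangle\,\langle2,1{+}s;4\nu|2,1{+}s'\rangle\,,\qquad\nu=s'-s\,.
\end{equation}
For $(s,s')=(1,1)$, $(0,0)$, $(-1,-1)$, $(0,1)$, $(-1,0)$, $(-1,1)$, the three coefficients are proportional to $(6,6,6,\sqrt{30},\sqrt{30},\sqrt{15})$, $(1,-2,1,-\sqrt3,\sqrt3,\sqrt6)$ and $(1,-4,6,-\sqrt5,\sqrt{30},\sqrt{15})$, respectively. Counting the off-diagonal terms twice and normalizing to the E1 case, we get
\begin{equation}
\kappa_4=\frac5{63}\left(6A_0^2+8A_1^2+A_2^2+10\sqrt3\,A_0A_1+5\sqrt2\,A_1A_2+5\sqrt6\,A_0A_2\right).
\end{equation}
A small magnetic quadrupole amplitude $a_2$ shifts $(A_0,A_1,A_2)$ by $a_2(\sqrt3,1,-\sqrt2)/\sqrt6$, so that $\kappa_4\simeq1+2\sqrt5\,a_2/3$. For the $\chi_{c2}$, where $a_2\simeq-0.1$ \cite{Artuso:2009aa}, this is about $0.85$.

We need two cases of Eq.\ (\ref{eq:rank4}). If $t$ is the fourth tensor power of $\hat{\bm x}+i\hat{\bm y}$, the weight is $\sin^2\theta_\gamma\sin^2\theta_\ell\,e^{2i(\phi_\gamma+\phi_\ell)}$ and the sum equals $4W^{(2)}_{-2,2}$. If $t$ is the traceless part of $35\,\hat z^i\hat z^j\hat z^k\hat z^l$, the weight is
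\begin{equation}
\omega=35\,n_z^2u_z^2-5\left(n_z^2+u_z^2+4n_zu_z\,\bm n\cdot\bm u\right)+1+2(\bm n\cdot\bm u)^2
\end{equation}
and the sum equals $2\sum_m\tau_mW^{(2)}_{mm}$, where $\tau_m=6,-4,1$ for $|m|=0,1,2$.

The rank-two information follows from the photon alone. After integration over $\phi_\gamma$, its distribution is a sum of terms $|d^J_{m\nu}(\theta_\gamma)|^2$, in each of which the Legendre polynomial $P_2(\cos\theta_\gamma)$ has the mean value $\langle Jm;20|Jm\rangle\langle J\nu;20|J\nu\rangle$. Therefore
\begin{equation}
\langle P_2\rangle_2=\frac{\kappa_2}{14}\sum_m(m^2-2)\,W^{(2)}_{mm}\,,\qquad
\langle P_2\rangle_1=\frac{\kappa_2'}{10}\sum_m(3m^2-2)\,W^{(1)}_{mm}\,.
\end{equation}
Here $\kappa_2=2A_2^2-A_1^2-2A_0^2$ and $\kappa_2'=A_1'^2-2A_0'^2$, where $A'_{0,1}$ are the normalized $\chi_{Q1}$ decay amplitudes. For E1 transitions, $\kappa_2=7/10$ and $\kappa_2'=-1/2$.

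For $J=2$ the projector on $|m|=2$ is $\frac25+\frac27(m^2-2)+\frac1{35}\tau_m$, and for $J=1$ the projector on $m=0$ is $\frac13-\frac13(3m^2-2)$. We conclude that, for any density matrix,
\begin{eqnarray}
U&=&\Big\langle\frac25+\frac4{\kappa_2}\,P_2(\cos\theta_\gamma)+\frac5{14\,\kappa_4}\,\omega\Big\rangle_2\,,\label{eq:U}\\
V&=&\frac{25}{2\kappa_4}\,\big\langle\sin^2\theta_\gamma\sin^2\theta_\ell\,\cos(2\phi_\gamma+2\phi_\ell)\big\rangle_2\,,\label{eq:V}\\
Z&=&\frac23\,\Big\langle1-\frac{10}{\kappa_2'}\,P_2(\cos\theta_\gamma)\Big\rangle_1\,.\label{eq:Z}
\end{eqnarray}

\section{Numerical estimates}

To compare the sizes of $R_4$ and $R$, we use the Gaussian model of Ref.\ \cite{Boer:2012bt}, for which everything can be evaluated in closed form. The model respects the positivity bound on $\hp$ but contains no TMD evolution, so the numbers are only illustrative. For $0<r<1$ it reads
\begin{equation}
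f_1^g=\frac{f_1^g(x)}{\pi\langle p_\sT^2\rangle}\,e^{-\bm p_\sT^2/\langle p_\sT^2\rangle}\,,\qquad
\hp=\frac{2(1-r)}{r}\,\frac{M_h^2\,f_1^g(x)}{\pi\langle p_\sT^2\rangle^2}\,e^{1-\bm p_\sT^2/(r\langle p_\sT^2\rangle)}\,.
\end{equation}
The integral $\int_0^\infty\d p\,p^{n+1}J_n(bp)\,e^{-\alpha p^2}=b^n(2\alpha)^{-n-1}e^{-b^2/4\alpha}$ with $n=2$ gives
\begin{equation}
\tilde h(x,b)=-\tfrac14\,r^2(1-r)\,f_1^g(x)\,\langle p_\sT^2\rangle\,b^2\,e^{1-r\langle p_\sT^2\rangle b^2/4}\,.
\end{equation}
Using it again with $n=4$ in Eq.\ (\ref{eq:hankel}), and dividing by $\C[f_1^gf_1^g]=f_1^g(x_a)f_1^g(x_b)\,e^{-q_\sT^2/2\langle p_\sT^2\rangle}/2\pi\langle p_\sT^2\rangle$, we find
\begin{equation}
R_4(q_\sT)=\frac{(1-r)^2}{16\,r}\,\frac{q_\sT^4}{\langle p_\sT^2\rangle^2}\,\exp\left(2-\frac{1-r}{2r}\,\frac{q_\sT^2}{\langle p_\sT^2\rangle}\right).
\end{equation}
This function never changes sign. It reaches the maximum value $r$ at $q_\sT^2=4r\langle p_\sT^2\rangle/(1-r)$, and its average over the spectrum is
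\begin{equation}
\overline R_4=\frac{\int\d^2\bm q_\sT\,\C[w_4\,\hp\hp]}{\int\d^2\bm q_\sT\,\C[f_1^gf_1^g]}=\frac{e^2}2\,r^2(1-r)^2\,.
\end{equation}
For both values used in Ref.\ \cite{Boer:2012bt}, $r=1/3$ and $r=2/3$, this gives $\overline R_4\simeq0.18$. In the same two cases $R(0)=e^2r(1-r)^2/2\simeq0.55$ and $0.27$, but $R$ changes sign twice and averages to zero. The two effects thus have similar peak sizes, and only $R_4$ survives in a wide bin of $q_\sT$.

For the distribution in Eq.\ (\ref{eq:block}), the mean of $\sin^4\theta$ is $16/35$ for each polar angle. The weight in Eq.\ (\ref{eq:V}) then has mean square $\frac12(25/2)^2(16/35)^2=800/49$. With $N$ events, full acceptance and no background, the statistical error on $\overline R_4$ is about $4/\sqrt N$. An actual measurement must also correct for the photon acceptance, resolve the direction of $\bm q_\sT$, and remove feed-down from higher states.

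\section{Summary and conclusions}

We have studied the spin density matrix of $P$-wave quarkonia produced at small transverse momentum. The color-octet channel that breaks TMD factorization for the spin-summed cross sections cannot produce a $\chi_{Q2}$ with $m=\pm2$, at any order in $\alpha_s$. For these states gluon fusion is described by the universal gluon TMDs and one hard factor, and the interference of $m=+2$ with $m=-2$ measures the linear polarization of the gluons. Equations (\ref{eq:R4}) and (\ref{eq:R}) replace the leading order $\chi_{Q0}/\chi_{Q2}$ ratio by observables that receive no hard corrections and involve no long-distance matrix element. The light quark contribution is removed by the longitudinal $\chi_{Q1}$ rate up to a chiral-odd term, and it cancels completely in the relation (\ref{eq:eta}) to the $\eta_Q$ spectrum.

These results are derived within the framework (i)--(iv). We have not given an independent proof of NRQCD factorization or of the cancellation of spectator interactions. Nor have we calculated the corrections in $v$ and $q_\sT/M$, which may be sizable for charmonium and should be smaller for bottomonium. On the experimental side, only the three moments in Eqs.\ (\ref{eq:U})--(\ref{eq:Z}) are required, all in the $\ell^+\ell^-\gamma$ channel in which $\chi_c$ and $\chi_b$ mesons are already reconstructed at the LHC.

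\end{document}
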